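\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A tightness criterion for sums of manifolds, and tight triangulations which are not minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected simplicial complex is tight over a field $\FF$ if the $\FF$-homology of each induced subcomplex injects into its own. Bagchi \cite{B} showed that $\FF$-orientable $(k+1)$-neighbourly $k$-stacked closed homology manifolds of dimension $d\neq 2k+1$ are tight. We extend this to a necessary and sufficient criterion for connected sums with handles, and obtain the following for $d\geq3$. (a) Such a sum of tight $d$-manifolds is tight if and only if it is $\FF$-orientable and 2-neighbourly. The summands may be orientable $(k+1)$-neighbourly $k$-stacked manifolds, with $k$ varying from one to the next. (b) For all large $b$, the least number of vertices in a triangulation of $(S^{d-1}\times S^1)^{\# b}$ is the least $n>d+1$ with $\binom{n-d-1}{2}\geq\binom{d+2}{2}b$. (c) For every odd $d\geq5$, and for $d=4,6,8,16$, there are infinitely many combinatorial $d$-manifolds which are tight over all fields but are not vertex-minimal.

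The cases of equality in (b) give infinitely many tight triangulations in each fixed dimension, which answers a question of Burton, Datta, Singh and Spreer \cite{BDSS}. On the way to (c) we construct a 3-neighbourly 2-stacked $d$-manifold with $2d+2$ vertices for every odd $d\geq5$.

The result (c) disproves the conjecture of K\"uhnel and Lutz \cite{KL} that tight triangulations are strongly minimal. That conjecture holds for $d\leq3$ by \cite{BDS}, so it fails in the first dimension where it could. The remaining even dimensions are left open.
\end{abstract}

We begin with terminology. For a finite simplicial complex $X$ and $W\subseteq V(X)$, the induced subcomplex on $W$ is written $X[W]$. Fix a field $\FF$ of coefficients. Call $X$ {\em $j$-tight} if $H_j(X[W])\to H_j(X)$ is injective for all $W$. This property depends only on the $(j+1)$-skeleton. The complex is {\em $\FF$-tight} if it is connected and $j$-tight for all $j$. It is {\em $(k+1)$-neighbourly} if every set of $k+1$ vertices is a face. A connected complex is 0-tight exactly when it is 2-neighbourly. A homology manifold with boundary is {\em $k$-stacked} if its interior faces have codimension at most $k$, and then its boundary is also called $k$-stacked. Here $k\geq1$.

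Throughout, $d\geq3$, and we put
\[
D=d+1,\qquad h=\binom{D+1}{2}.
\]
For a connected closed $d$-manifold $M$, let $g_2(M)=f_1(M)-Df_0(M)+h$, where $f_i$ counts the $i$-faces. If $M$ is 2-neighbourly with $n$ vertices, then $g_2(M)=\binom{n-D}{2}$. A {\em standard sphere} is the boundary of a $D$-simplex.

Let $M$ and $N$ be closed homology $d$-manifolds, not necessarily connected. Suppose $M\cap N$ is a (possibly empty) disjoint union of simplices, each of them a facet of both. Deleting these facets from $M\cup N$ leaves a closed homology manifold $M+N$. A {\em sum} of connected manifolds $P_1,\ldots,P_s$, its {\em summands}, is any complex built from them by this operation, each being used once. This combines connected sums with the handle additions of Walkup \cite{Wk}. In an {\em oriented sum} we require $M$ and $N$ to induce opposite orientations on each common facet. If $r$ facets are deleted in forming a sum $M$, then, since $D^2-\binom D2=h$,
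\begin{equation}\label{count}
f_1(M)-Df_0(M)+h=\sum_i g_2(P_i)+hb,\qquad\text{where } b=r-s+1 .
\end{equation}
A connected oriented sum of combinatorial manifolds is PL homeomorphic to $P_1\#\cdots\#P_s\#(S^{d-1}\times S^1)^{\#b}$, with this value of $b$.

The criterion rests on two lemmas. A Mayer--Vietoris argument like the first is used for average Betti numbers of connected sums in \cite{CSS}. The second is the usual duality argument for tight embeddings (cf.\ \cite{K}).

\begin{Lemma}\label{mv}
Let $X$ and $Y$ be complexes whose intersection is a disjoint union of simplices, and let $j\geq1$. Then $X\cup Y$ is $j$-tight iff $X$ and $Y$ are $j$-tight.
\end{Lemma}

\begin{pf}
Put $I=X\cap Y$. For each $W$ we have $H_j(I[W])=0$, and $H_{j-1}(I[W])$ injects into $H_{j-1}(I)$. Compare the exact sequence
\[
0\to H_j(X[W])\oplus H_j(Y[W])\to H_j((X\cup Y)[W])\to H_{j-1}(I[W])
\]
with the same sequence for the full vertex set. The map on the last term is injective. So the map on the middle term is injective iff the map on the first term is.
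\end{pf}

\begin{Lemma}\label{dual}
An $\FF$-orientable closed $\FF$-homology $d$-manifold $M$ is $j$-tight iff it is $(d-1-j)$-tight.
\end{Lemma}

\begin{pf}
The map $H_j(M[W])\to H_j(M)$ is injective iff $H_{j+1}(M)\to H_{j+1}(M,M[W])$ is onto. By duality the latter map is the restriction $H^{d-1-j}(M)\to H^{d-1-j}(M[V(M)\setminus W])$. This is onto iff the corresponding map in homology is injective.
\end{pf}

Theorem 13 of \cite{B} says that $(k+1)$-neighbourly $k$-stacked $\FF$-homology manifolds with boundary are $\FF$-tight. Theorem 14 there is the next statement for $d\neq2k+1$, and the case $d=2k+1$ is Conjecture A there. We include it for completeness and claim no priority for it (compare \cite[Theorem 2.24]{BD} and \cite{M}).

\begin{Corollary}\label{alld}
Every $\FF$-orientable $(k+1)$-neighbourly $k$-stacked closed $\FF$-homology $d$-manifold is $\FF$-tight.
\end{Corollary}

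\begin{pf}
Let $d=2k+1$ and $M=\partial\Delta$, with $\Delta$ $k$-stacked. Then $M$ and $\Delta$ have the same $(k+1)$-skeleton. So $\Delta$ is $(k+1)$-neighbourly, hence tight, and therefore $M$ is $j$-tight for $j\leq k$. Lemma \ref{dual} gives the other values of $j$.
\end{pf}

Here is our criterion. With a single summand it contains Theorem 14 of \cite{B}.

\begin{Theorem}\label{crit}
A sum $M$ of closed $\FF$-homology $d$-manifolds is $\FF$-tight iff $M$ is $\FF$-orientable, $M$ is 2-neighbourly, and every summand is $j$-tight for $1\leq j\leq d-2$. The last condition holds for each summand which is $\FF$-tight, and in particular for each summand which is $\FF$-orientable, $(k+1)$-neighbourly and $k$-stacked for some $k$.
\end{Theorem}

\begin{pf}
The complexes $M_1+M_2$ and $M_1\cup M_2$ have the same $(d-1)$-skeleton. So for $1\leq j\leq d-2$, Lemma \ref{mv} and induction show that $M$ is $j$-tight iff all its summands are. If $M$ is $\FF$-orientable and 2-neighbourly, then it is connected and 0-tight, and it is $(d-1)$-tight by Lemma \ref{dual}. Every $d$-complex is $d$-tight. This proves sufficiency.

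Conversely, let $M$ be tight. Then it is 2-neighbourly. The fundamental cycle of the link of a vertex $v$ bounds in the star of $v$. By tightness it also bounds in $M[V(M)\setminus\{v\}]$. The difference of the two bounding chains is a non-zero $d$-cycle, so $M$ is $\FF$-orientable. The final assertion follows from Corollary \ref{alld}.
\end{pf}

Lemma \ref{mv} extends Theorem 13 of \cite{B} in the same way: a complex built from tight complexes by repeated unions along disjoint simplices is tight iff it is 2-neighbourly.

To apply Theorem \ref{crit} we need summands, and we need 2-neighbourly sums of them. We first construct new summands. The recursion below was found by examining the complement of a vertex star in K\"uhnel's 9-vertex complex projective plane \cite{KB}.

\begin{Theorem}\label{odd}
For every odd $d\geq5$ there is a 3-neighbourly 2-stacked combinatorial $(d+1)$-manifold $\Delta_d$ with boundary, which has $2d+2$ vertices and is homotopy equivalent to $S^2$. Its boundary has $2d+2$ vertices, is 3-neighbourly, and is tight over all fields.
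\end{Theorem}

\begin{pf}
Given a cyclic order on $2m-1$ vertices, let $K$ be the complex whose facets are the intervals of $m$ vertices. It is a 2-neighbourly combinatorial $(m-1)$-manifold homotopy equivalent to a circle. For $m\geq3$ it is K\"uhnel's 1-stacked handlebody \cite{K86}. For each even $m\geq 2$ we construct complexes $E$ and $L$ on $V(K)$ such that
\begin{enumerate}
\item[(i)] $E$ is a 2-stacked combinatorial $m$-ball, and $K\subseteq\partial E$;
\item[(ii)] $L$ is a 2-stacked combinatorial $(m-1)$-ball if $m\geq4$, and $L=K$ if $m=2$;
\item[(iii)] $L\cap E=K$, and $L\cup E$ is 3-neighbourly.
\end{enumerate}
For $m=2$, let $E$ be a triangle. We pass from $m$ to $m+2$, writing unions by juxtaposition. Write the cyclic order as $u,A,v,B$, where $u,v$ are vertices, $\#A=m-1$ and $\#B=m-2$. The facets of $K$ are $J=vBu$, the successive intervals $I_0=uA,I_1,\ldots,I_{m-2}$ containing $u$ but not $v$, and the successive intervals $I'_0=Av,I'_1,\ldots,I'_{m-2}$ containing $v$ but not $u$. Take four new vertices, and let $K^*$ be defined by the cyclic order
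\[
u,\ x,\ A,\ y,\ v,\ q,\ B,\ p .
\]
Its facets are $pxI_i$ and $qyI'_i$ ($0\leq i\leq m-2$), together with $xyI_0$, $xyI'_0$, $pqJ$, $pqxBu$ and $pqyvB$.

Suppose a facet $\sigma$ is added to a 2-stacked ball. Suppose some vertex or edge $\tau\subseteq\sigma$ is not yet a face, while $\sigma\setminus\{z\}$ lies in exactly one old facet for each $z\in\tau$. This is a shelling move, and the result is again a 2-stacked ball. Now $pq*E$ and $xy*L$ are 2-stacked balls (also when $m=2$). We obtain $E^*$ and $L^*$ from them by the following moves, performed from top to bottom.
\[
\begin{array}{l|l}
\multicolumn{2}{c}{\text{from } pq*E \text{ to } E^*}\\
\sigma&\tau\\ \hline
pqxI_0&x\\
pqxI_1,\ldots,pqxI_{m-2}&xz,\ z\in B\\
pqyI'_0&y\\
pqyI'_1,\ldots,pqyI'_{m-2}&yz,\ z\in B\\
pqxyA&xy\\
qxyI_0&yu\\
pxyI'_0&xv
\end{array}
\qquad
\begin{array}{l|l}
\multicolumn{2}{c}{\text{from } xy*L \text{ to } L^*}\\
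\sigma&\tau\\ \hline
qxJ&q\\
pyJ&p\\
pqJ&pq\\
pqxBu&px\\
pqyvB&qy\\
pxI_{m-2},\ldots,pxI_0&pz,\ z\in A\\
qyI'_{m-2},\ldots,qyI'_0&qz,\ z\in A
\end{array}
\]
Here $z$ is the vertex of $B$, respectively $A$, which has just entered the sliding interval. Each facet of $K^*$ is a facet of $L^*$ and lies in exactly one facet of $E^*$. This gives (i) and (ii).

The construction is symmetric under the reflection which exchanges $u,x,p$ with $v,y,q$. So to prove $L^*\cap E^*=K^*$, it suffices to consider a face $\alpha$ of $E^*$ lying in $xy*L$ or in $pyJ$. Suppose $\alpha\in xy*L$. If $\alpha$ misses $x$ and $y$, then $\alpha\in L\cap E=K\subseteq K^*$. Otherwise $\alpha$ lies in one of $xI_i$, $yI'_i$, $xyI_0$, $xyI'_0$, and these are faces of $K^*$. Next suppose $\alpha\subseteq pyJ$. If $y\notin\alpha$ then $\alpha\subseteq pqJ$, and if $u\notin\alpha$ then $\alpha\subseteq pqyvB$. The only facet of $E^*$ containing $yu$ is $qxyI_0$, so in the remaining case $\alpha=yu\subseteq xyI_0$.

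Every triple with at most one new vertex lies in $(pq*E)\cup(xy*L)$. So does every triple consisting of $pq$ or $xy$ and an old vertex. For old $z$, the triple $pxz$ lies in some $pxI_i$ or in $pxyI'_0$, and $pyz$ lies in some $pqyI'_i$ or in $pyJ$. Symmetry handles $qyz$ and $qxz$. Triples of new vertices lie in $pqxyA$. This proves (iii).

Now take $m=D$ and a new vertex $w$, and put $\Delta_d=(w*L)\cup E$. This is a union of two $D$-balls which meet in $K$, a submanifold of codimension zero in both boundaries. So it is a combinatorial manifold, homotopy equivalent to the suspension of $K$. It is 3-neighbourly by (iii). Its interior faces are those of $w*L$, of $E$ and of $K$, so it is 2-stacked. As $d\geq5$, all its triangles lie in $\partial\Delta_d$. Hence $\partial\Delta_d$ is 3-neighbourly, so simply connected, and Corollary \ref{alld} applies.
\end{pf}

We turn to the construction of 2-neighbourly sums. Until Theorem \ref{exist} is proved, a {\em manifold} is an oriented closed combinatorial $d$-manifold, possibly disconnected, and all sums are oriented. A manifold is {\em plain} if it is a sum of standard spheres. Starring a new vertex in a facet amounts to adding a standard sphere.

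For disjoint sequences $x=(x_1,\ldots,x_D)$ and $y=(y_1,\ldots,y_D)$ of distinct vertices, the {\em prism} $T(x,y)$ is the boundary of the ball with facets $\{x_1,\ldots,x_i,y_i,\ldots,y_D\}$, $1\leq i\leq D$. It is plain, and its {\em ends} $x,y$ are among its facets. Its edges outside the ends are the $h$ {\em rungs} $x_iy_j$, $i\leq j$. The oriented sum $M+T(x,y)$ exists whenever $x$ and $y$ are ordered facets of opposite signs in $M$ and no rung is an edge of $M$. It has the same vertices as $M$. Note that $y_1$ and $x_D$ lie on only one rung each.

The method is absorption, as developed for graph decompositions in \cite{BKLO,GKLMO}, where switching gadgets also appear. Preparing a single absorber for all subsets of a sparse random reserve is an idea of Delcourt and Postle \cite{DP}. The extra difficulty here is that a piece can be attached only along facets which already exist. We use one decomposition result, which follows from \cite[Corollary 1.6]{GKLMO}.

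\begin{Theorem}[Glock, K\"uhn, Lo, Montgomery and Osthus]\label{dec}
Let $F$ be a $\chi$-colourable graph whose degrees have greatest common divisor 1, and let $\delta<10^{-4}\chi^{-3/2}$. If $n$ is large, then every $n$-vertex graph of minimum degree at least $(1-\delta)n$, whose number of edges is divisible by that of $F$, is an edge-disjoint union of copies of $F$.
\end{Theorem}

The next lemma provides both a manifold to start from and the graph $F$.

\begin{Lemma}\label{start}
There are $c,C>0$, depending only on $d$, such that for large $n$ and $2\leq t\leq cn$ there are plain $n$-vertex manifolds $M(n,t)$ with the following properties.
\begin{enumerate}
\item[\rm(a)] All vertex degrees lie between $t$ and $Ct$.
\item[\rm(b)] There are disjoint sets $\cS_1,\cS_2$ of facets such that, for $i=1,2$, each vertex lies in between $t/3$ and $Ct$ members of $\cS_i$, and each edge lies in at most $C$.
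\item[\rm(c)] If $2D$ divides $n$, then the graph of $M(n,t)$ is $2D$-colourable, and some of its facets partition its vertex set. If also $t\geq 3$, the degree of some vertex is exactly one more than in $M(n,t-1)$.
\end{enumerate}
\end{Lemma}

\begin{pf}
Write $n$ as a sum of $N=\lceil n/2D\rceil$ terms equal to $2D$ or $2D-1$. For each term $m$, take the boundary of the ball with facets $\{i,\ldots,i+D\}$, $1\leq i\leq m-D$. Call its first $D$ vertices a {\em left queue} and its last $D$ vertices a {\em right queue}. Start with the disjoint union of these spheres. The queues are ordered facets. Each vertex lies in one queue, except for fewer than $2D$ {\em double} vertices, which lie in two.

We perform $t$ rounds. In a round, match the left queues with the right queues so that matched queues are disjoint, are joined by no edge, and do not both contain a double vertex. For each matched pair add a prism $T(x,y)$, where $x_1$ and $y_D$ are the heads of the left and right queues. Order the other vertices so that the signs are opposite. No two prisms of a round share a rung, since every rung has an end which is not double. Then move $x_1$ to the tail of the right queue and $y_D$ to the tail of the left queue. The two new queues are facets of the prism.

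A round raises every degree by at least 1 and at most $2D$, which gives (a). For small $c$, each queue thus has fewer than $N/2$ forbidden partners, and the matchings exist by Hall's theorem.

Let $\cS_1$ and $\cS_2$ consist of the facets created in odd and in even rounds respectively, other than the new queues. Since $D\geq4$, these facets of a prism cover its vertices. This gives the bounds for vertices in (b). Two vertices come to share a queue only at the start, or when the rung between them is created. They then share it for at most $D$ rounds. So each edge lies in boundedly many prisms, and (b) follows.

If $2D$ divides $n$, there are no double vertices, so the queues partition the vertex set. Colour each vertex by its original label in $\{1,\ldots,2D\}$. At every stage all left queues carry the same colour sequence, and all right queues carry one sequence of the other $D$ colours. So the colouring stays proper. A vertex in the role of $x_D$ gains exactly one edge in its round. This proves (c).
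\end{pf}

Let $M$ have $n$ vertices, let $\cS$ be a set of its facets, and let $\Gamma$ be a set of pairs of its vertices which are not edges. Call $(\cS,\Gamma)$ a {\em $\gamma$-supply} if
\begin{enumerate}
\item[(S1)] each vertex lies in between $\gamma n$ and $n$ members of $\cS$, and each edge lies in at most $C$;
\item[(S2)] for each set $U$ of at most $D^3$ vertices, at least $\gamma n^2$ members $\sigma$ of $\cS$ satisfy $uv\in\Gamma$ for all $u\in U$, $v\in\sigma$.
\end{enumerate}
A supply lets us insert small manifolds at prescribed vertices. It is essential below that $\eta$ does not depend on $s$.

\begin{Lemma}\label{insert}
For all $\gamma,\theta>0$ there is $\eta>0$ such that the following holds for every $s$ and all $n$ large in terms of $s,\gamma,\theta$. Let $M$ be an $n$-vertex manifold with a $\gamma$-supply $(\cS,\Gamma)$. Let $Q_1,Q_2,\ldots$ be manifolds, each on at most $s$ vertices of $M$, whose edge sets are disjoint from one another, from that of $M$, and from $\Gamma$. In each $Q_j$ let some facets covering $V(Q_j)$ be marked. Suppose each vertex lies in at most $\eta n$ marked facets altogether.

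Then we can add to $M$ a subdivision of each $Q_j$, obtained by repeated starring in facets, without adding vertices. The new edges are those of the $Q_j$ and a subset of $\Gamma$ of maximum degree at most $\theta n$. The unmarked facets of the $Q_j$, and the facets of $M$ outside $\cS$, are facets of the result.
\end{Lemma}

\begin{pf}
To {\em grow} a vertex $v$ in a facet $\sigma\ni v$, star $D-1$ times in succession, beginning in $\sigma$ and passing each time to a new facet which omits one more vertex of $\sigma\setminus\{v\}$. The last facet, the {\em tip}, consists of $v$ and the $D-1$ new vertices.

Assign each vertex $v$ of $Q_j$ to a marked facet $\beta\ni v$, and treat these vertices in turn. Grow $v$ in a facet of the current subdivision of $\beta$, with tip $\{v,u_1,\ldots,u_{D-1}\}$. Grow $v$ again in that tip, and call the second tip the {\em rooted tip} of $v$. Then grow each $u_i$ in some facet containing it, and call the result a {\em free tip}. Rooted and free tips are never subdivided afterwards, and they partition the vertex set of the final subdivision $Q'_j$. Each subdivided $\beta$ has at most $D^3$ vertices. When a new vertex of a rooted tip is created, it is joined only to vertices of that tip and to the $u_i$. Hence an edge of $Q'_j$ which lies neither in $Q_j$ nor in a rooted tip has an end in a free tip, and has both ends in one subdivided $\beta$.

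We map the new vertices into $V(M)$, treating $Q_1,Q_2,\ldots$ in order and one marked facet $\beta$ at a time. Call this a {\em job}. There are at most $\eta n^2$ jobs. In a job, first map each rooted tip onto an unused member of $\cS$, fixing its vertex $v$. Then map each free tip onto an unused member of $\cS$ whose vertices are all joined, by unused pairs of $\Gamma$, to $\beta$ and to all earlier images in this job. A pair counts as used once it is the image of an edge. We keep the map injective on $V(Q'_j)$. We also avoid {\em busy} vertices, meaning those which have been images of new vertices in at least $\sqrt\eta\,n$ jobs.

These choices can be made. In the following estimates the implied constants depend only on $d$. There are $O(\sqrt\eta\,n)$ busy vertices. Each vertex takes part in at most $3\sqrt\eta\,n$ jobs, so it lies in $O(\sqrt\eta\,n)$ used members of $\cS$ and used pairs of $\Gamma$. Injectivity excludes at most $D^2s\leq\sqrt\eta\,n$ vertices. So at each step $O(\sqrt\eta\,n)$ vertices are forbidden. By (S1), this rules out $O(\sqrt\eta\,n)$ of the at least $\gamma n$ candidates for a rooted tip. It rules out $O(\sqrt\eta\,n^2)$ of the at least $\gamma n^2$ candidates for a free tip given by (S2). For small $\eta$ a choice remains, and the used pairs have maximum degree at most $\theta n$.

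Each tip has at least two new vertices, so we may choose the bijection onto its image to reverse orientation. Every edge of the image of $Q'_j$ outside the tips is a non-edge of the manifold built before it. Thus the two complexes meet exactly in the tips, and their oriented sum is defined.
\end{pf}

The absorber is described next.

\begin{Lemma}\label{absorb}
For each $m\geq h$ there is a graph $H$ with $m$ disjoint {\em root edges}, whose ends are called {\em roots}, with the following properties. The implied constants depend only on $d$.
\begin{enumerate}
\item[\rm(a)] $H$ has $O(m)$ vertices and maximum degree $O(1)$. Two roots at distance at most 2 belong to the same root edge.
\item[\rm(b)] The edge set of $H$ is partitioned into a set $Y$, which contains the root edges, and the edge sets of some oriented standard spheres. Each sphere has at most two distinguished facets, called {\em terminals}.
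\item[\rm(c)] If $\Gamma'$ is a set of root edges and $h$ divides $\#(Y\setminus\Gamma')$, then $Y\setminus\Gamma'$ is partitioned into the sets of rungs of some prisms. Their ends are distinct terminals, and the two ends of each prism have opposite signs.
\end{enumerate}
\end{Lemma}

\begin{pf}
Take disjoint edges $e_1,\ldots,e_{2m}$, and let those of even index be the root edges. A {\em block} is an $h$-subset of $\{1,\ldots,2m\}$ lying within $2h$ consecutive integers. For each block $S$ take a prism $T_S$ on new vertices, and label its rungs $r_{S,w}$, $w\in S$. Using one more new vertex for each end of $T_S$, make that end a terminal of a standard sphere. Orient the two spheres so that the ends have opposite signs.

For each block $S$ and each $w\in S$, take a path $p_0p_1\cdots p_{13}$ with $p_0p_1=e_w$ and $p_{12}p_{13}=r_{S,w}$, the other ten vertices being new. For each of the pairs
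\[
(i,j)=(1,7),\ (2,9),\ (3,11),\ (4,8),\ (5,10),\ (6,12),
\]
take new vertices $x_2,\ldots,x_{D-1},y_2,\ldots,y_{D-1}$, and put
\[
x^\pm=(p_i,x_2,\ldots,x_{D-1},p_{j\pm1}),\qquad
y^\pm=(p_{i\pm1},y_2,\ldots,y_{D-1},p_j).
\]
Take the standard spheres on $x^+\cup x^-$ and on $y^+\cup y^-$, with terminals $x^\pm$ and $y^\pm$. In each of them the two ordered terminals have opposite signs. So we can orient them to make the ends of both $T(x^+,y^+)$ and $T(x^-,y^-)$ have opposite signs. These two prisms have $h-2$ rungs in common. The other two rungs are $p_ip_{i+1},p_jp_{j+1}$ for the plus prism, and $p_{i-1}p_i,p_{j-1}p_j$ for the minus prism.

Let $Y$ be the set of rungs of all the prisms mentioned, and let $H$ consist of $Y$ and the edges of the spheres. The thirty index pairs $(i,j)$, $(i\pm1,j)$, $(i,j\pm1)$ are distinct, and each has difference at least 3. The only other chords of a path which are used here are the $p_{l-1}p_{l+1}$, once each. Also, apart from $e_w$ and $r_{S,w}$, every edge introduced for $(S,w)$ has an end belonging to $(S,w)$ alone. This gives (b). Each $w$ lies in boundedly many blocks. A neighbour of an end of $e_w$, outside $e_w$, belongs to a single $(S,w)$ and is adjacent to no end of another $e_{w'}$. This gives (a).

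On a given path, the six plus prisms cover the common rungs and all path edges except $e_w$, once each. The six minus prisms cover the common rungs and all path edges except $r_{S,w}$. In particular the plus prisms of all paths partition $Y\setminus\{e_1,\ldots,e_{2m}\}$. Hence in (c) the size of $W=\{w:e_w\notin\Gamma'\}$ is divisible by $h$. Cut $W$ into consecutive groups of $h$ elements. Since $W$ contains all odd indices, these groups are blocks. For each of these blocks $S$, take $T_S$ and the minus prisms on its paths. For every other block, take the plus prisms on its paths. This is the required partition.
\end{pf}

We can now prove our first main result.

\begin{Theorem}\label{exist}
Let $P_1,\ldots,P_r$ be connected oriented closed combinatorial $d$-manifolds, $d\geq3$, $r\geq0$. There are $\varepsilon>0$ and $b_0$ with the following property. Let $b\geq b_0$ and $0\leq a_i\leq\varepsilon b$ be integers, and let $n>D$ be least such that
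\[
\binom{n-D}{2}\geq g:=hb+\sum_i a_i\,g_2(P_i).
\]
Then $P_1^{\#a_1}\#\cdots\#P_r^{\#a_r}\#(S^{d-1}\times S^1)^{\#b}$ has an $n$-vertex combinatorial triangulation with $g_2=g$, which is an oriented sum of standard spheres and $a_i$ copies of each $P_i$. If equality holds above, the triangulation is 2-neighbourly.
\end{Theorem}

\begin{pf}
We choose small positive constants $\delta,\alpha,\rho$ in this order, each small in terms of the earlier ones, of $d$ and of the $P_i$. Put $\varepsilon=\rho$, and let $b$, hence $n$, be large. Note that $a_i\leq\rho n^2$.

{\em Step 1: two supplies.} Let $t=\lfloor\alpha n\rfloor$ and $M_0=M(n,t)$, with vertex set $V$. The minimality of $n$ gives $\binom{n-D}2-g<n$. Choose a set $Z$ of $\binom{n-D}2-g$ pairs from a Hamilton cycle in the complement of the graph of $M_0$, which exists by Dirac's theorem. These pairs will remain non-edges. Let $G_0$ consist of $Z$ and the edges of $M_0$. Its maximum degree is at most $\delta n/4$.

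Put $\gamma_1=\alpha/7D$. Any set of non-edges of minimum degree at least $(1-\delta)n$ forms a $\gamma_1$-supply with either $\cS_i$. Indeed, $\#\cS_i\geq nt/3D$, while a set $U$ in (S2) excludes at most $D^3\delta n$ vertices, and so at most $D^3\delta n\cdot Ct\leq nt/6D$ members of $\cS_i$.

Form $\Gamma$ by taking each pair outside $G_0$ independently with probability $\rho$. For a given $U$, the number of members of $\cS_2$ counted in (S2) has mean at least $\rho^{D^4}\gamma_1n^2$. It depends on at most $D^3n$ choices, each of which changes it by at most $n$. By the bounded differences inequality, it is below half its mean with probability exponentially small in $n$. A union bound, together with Chernoff's bound for the degrees, lets us fix $\Gamma$ with two properties. Its maximum degree is at most $2\rho n$. Also, $(\cS_2,\Gamma)$ is a $\gamma_2$-supply, where $\gamma_2=\rho^{D^4}\gamma_1/3$, and remains so when a bounded number of pairs is removed from $\Gamma$.

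{\em Step 2: placing the absorber and the summands.} Take $H$ from Lemma \ref{absorb} with $m=\#\Gamma$. Let $H'$ be the disjoint union of $H$ and the graphs of $a_i$ copies of each $P_i$. Mark all facets of these copies, and two non-terminal facets of each sphere of $H$. For a constant $C_1$ depending only on $d$ and the $P_i$, the graph $H'$ has at most $C_1\rho n^2$ vertices, and each vertex lies in at most $C_1$ edges and at most $C_1$ marked facets. We may assume $\delta<1/C_1$.

Map the root edges bijectively onto $\Gamma$. Then map the other vertices of $H'$ into $V$ one by one. For a vertex $z$, choose an image which
\begin{itemize}
\item is so far the image of fewer than $\sqrt\rho\,n$ non-roots;
\item differs from the images of all placed vertices within distance 2 of $z$, or in the same copy of a $P_i$;
\item forms, with the image of each placed neighbour of $z$, a pair which is outside $G_0$ and is not yet the image of an edge.
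\end{itemize}
Each vertex of $V$ has at most $2\sqrt\rho\,n$ preimages, so the image graph has maximum degree at most $2C_1\sqrt\rho\,n\leq\delta n/4$. The three conditions exclude at most $C_1\sqrt\rho\,n+O(1)+C_1\delta n/2<n$ vertices, so the process succeeds. By Lemma \ref{absorb}(a), vertices within distance 2 have distinct images. Hence the map is injective on edges, and on the vertices of each sphere, each prism and each copy of a $P_i$. We identify all these objects with their images. Thus $\Gamma\subseteq Y$.

Let $\Gamma_1$ be the set of pairs outside $G_0\cup H'$. Then $(\cS_1,\Gamma_1)$ is a $\gamma_1$-supply, and each vertex lies in at most $2C_1\sqrt\rho\,n$ marked facets. As $\rho$ is small, Lemma \ref{insert} with $\theta=\delta/4$ inserts all the spheres of $H$ and all the copies of the $P_i$. Call the result $M_1$. The terminals and the members of $\cS_2$ are facets of $M_1$. The unused part $G$ of $\Gamma_1$ has minimum degree at least $(1-\delta)n$.

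{\em Step 3: covering $G$.} Let $\eta$ be given by Lemma \ref{insert} for $\gamma_2$ and $\theta=1$. Fix an integer $t'\geq 2+1/\eta$ and a large multiple $n'$ of $2D$, both independent of $n$. Let $Q$ be the disjoint union of $M(n',t')$ and $M(n',t'+1)$, and mark a set of facets which partitions $V(Q)$. By Lemma \ref{start}, the graph $F$ of $Q$ is $2D$-colourable, has minimum degree at least $1/\eta$, and has two degrees differing by one. Move fewer than $f_1(Q)$ pairs from $\Gamma$ to $G$, so that $f_1(Q)$ divides $\#G$. The bound on $\delta$ in Theorem \ref{dec} depends only on $\chi=2D$. So that theorem decomposes $G$ into copies of $F$, which we regard as copies of $Q$.

Each vertex lies in at most $\eta n$ of these copies, hence in at most $\eta n$ marked facets. Insert the copies into $M_1$ by Lemma \ref{insert}, using $\cS_2$ and what remains of $\Gamma$. The resulting manifold $M_2$ still has all the terminals as facets. Its set of non-edges is $Z\cup(Y\setminus\Gamma')$ for some $\Gamma'\subseteq\Gamma$.

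{\em Step 4: absorption.} By the choice of $Z$,
\[
f_1(M_2)-Dn+h=g-\#(Y\setminus\Gamma').
\]
By (\ref{count}), the left side is congruent to $g$ modulo $h$. So $h$ divides $\#(Y\setminus\Gamma')$, and we may add the prisms of Lemma \ref{absorb}(c) to $M_2$. We obtain an oriented sum on $V$ whose only non-edges are the pairs in $Z$. It is connected and has $g_2=g$. By (\ref{count}) it has exactly $b$ handles, and so it has the stated PL type.
\end{pf}

Novik and Swartz \cite{NS} proved K\"uhnel's conjectured bound $\binom{n-D}{2}\geq h\beta_1$ for connected orientable closed $d$-manifolds with $n$ vertices. Combining it with Theorem \ref{crit} and the case $r=0$ of Theorem \ref{exist}, we get the following.

\begin{Corollary}\label{heawood}
Let $d\geq3$. For all large $b$, the minimum number of vertices in a triangulation of $(S^{d-1}\times S^1)^{\#b}$ is the least $n>d+1$ with $\binom{n-d-1}{2}\geq\binom{d+2}{2}b$. For every large $n$ such that $\binom{d+2}2$ divides $\binom{n-d-1}2$, there is an $n$-vertex closed combinatorial $d$-manifold which is tight over all fields.
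\end{Corollary}

In Theorem \ref{exist}, the number of vertices is governed by the values of $g_2$ on the summands. The last lemma shows that a tight summand, taken many times, can be replaced by something with smaller $g_2$. It uses Wall's classification of stable thickenings \cite[\S5]{W}, in the following form. Let $k\geq2$ and $D\geq\max(6,2k+1)$, and let $X$ be a wedge of $k$-spheres. Compact oriented PL $D$-manifolds with simply connected boundary, equipped with a homotopy equivalence from $X$, are classified by their stable tangent bundles in $[X,BPL]=\mathrm{Hom}(H_k(X;\mathbb Z),\pi_k(BPL))$.

\begin{Lemma}\label{cheap}
Let $d\geq5$ be odd, or let $d\in\{4,6,8,16\}$. There are connected oriented closed combinatorial $d$-manifolds $P,R$ and an integer $\ell\geq1$ such that $P$ is $j$-tight over all fields for $1\leq j\leq d-2$, and
\[
P\#R\cong P^{\#(\ell+1)}\ \text{ as oriented PL manifolds},\qquad g_2(R)<\ell\,g_2(P).
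\]
\end{Lemma}

\begin{pf}
For odd $d$, put $k=2$ and $T=\Delta_d$, and let $P=\partial\Delta_d$. For even $d$, put $k=d/2$. For $d=6$, let $P$ be a 4-neighbourly 13-vertex $S^3\times S^3$ from \cite{KL}, and let $T=S^3\times B^4$. For $d=4,8,16$, there is a $(k+1)$-neighbourly combinatorial $d$-manifold $X$ with $3k+3$ vertices such that the complement $X_0$ of an open ball is homotopy equivalent to $S^k$ \cite{KB,BK2,G}. For $d=4$ it triangulates $\mathbb{CP}^2$. In these three cases, let $P$ be the sum of $X$ and an oppositely oriented copy along one facet, and let $T=X_0\times[0,1]$.

Orientable $(k+1)$-neighbourly $2k$-manifolds are tight (\cite{K}; see \cite[Theorem 12]{B}). With Theorem \ref{odd} and Lemma \ref{mv}, this gives the tightness assertion. In every case $T\simeq S^k$, and $P\cong\partial T$ is simply connected.

We construct $R$. Let $\Omega=\{0,\ldots,D+1\}$. The products of simplices $\sigma\times\tau$, where $\sigma,\tau$ are disjoint non-empty subsets of $\Omega$, are the proper faces of the difference body of a $(D+1)$-simplex. So they form a PL $D$-sphere. Let $N$ be the union of the cells $c_\sigma=\sigma\times(\Omega\setminus\sigma)$ with $1\leq\#\sigma\leq k+1$. In any order refining inclusion, $c_\sigma$ meets the earlier cells in $\partial\sigma\times(\Omega\setminus\sigma)$. It is therefore a handle of index $\#\sigma-1$. If $0\notin\sigma$ and $\#\sigma\leq k$, then $c_{\sigma\cup\{0\}}$ runs exactly once over $c_\sigma$ and cancels it. Cancelling these pairs in order of size, we see that $N$ is a ball with $\ell:=\binom{D+1}{k+1}$ handles of index $k$. Its boundary is simply connected, since $2\leq k\leq D-3$.

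Let $R$ be $\partial N$, with each cell triangulated by the chains in the product order. Every cell $\sigma\times\tau$ with $\#\sigma,\#\tau\leq2$ lies both in $c_\sigma$ and in $c_{\Omega\setminus\tau}$, hence in $\partial N$. Each square contributes one diagonal. So
\[
f_0(R)=(D+2)(D+1),\qquad f_1(R)=2(D+2)h+\binom{D+2}2\binom D2,
\]
which gives $g_2(R)=h^2$. For odd $d$ we have $g_2(P)=\binom D2$. The inequality $h^2<\binom{D+1}3\binom D2$ reduces to $3(D+1)<(D-1)^2$, which holds for $D\geq6$. In the other cases the inequality is read from the following table.
\[
\begin{array}{c|cccc}
d&4&6&8&16\\ \hline
g_2(P)&12&15&30&90\\
\ell&20&70&252&48620\\
h^2&225&784&2025&23409
\end{array}
\]

It remains to identify $P\#R$. Let $d\geq5$, and let $\xi\in\pi_k(BPL)$ be the stable tangent class of $T$. Since $N\subseteq S^D$, the boundary connected sum of $T$ and $N$ has class $(\xi,0,\ldots,0)$. The boundary connected sum of $\ell+1$ copies of $T$ has class $(\xi,\ldots,\xi)$. These differ by a change of basis of $H_k$, which is induced by a self-equivalence of the wedge. By Wall's theorem the two manifolds are PL homeomorphic, and so are their boundaries.

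For $d=4$, the manifold $R$ comes from $S^4$ by surgery on 20 circles, and it is spin since $N\subseteq S^5$. Hence $R\cong(S^2\times S^2)^{\#20}$. Here $P=\mathbb{CP}^2\#\overline{\mathbb{CP}^2}$, and the classical diffeomorphism $P\#(S^2\times S^2)\cong P\#P$ finishes the proof. For both facts see \cite[\S5.2]{GS}.
\end{pf}

This brings us to the second main result.

\begin{Theorem}\label{main}
Let $d\geq5$ be odd, or let $d\in\{4,6,8,16\}$. There is $\kappa>0$ such that, for every large $n\equiv d+1\pmod{(d+1)(d+2)}$, some $n$-vertex closed combinatorial $d$-manifold is tight over all fields and is PL homeomorphic to a combinatorial manifold with at most $(1-\kappa)n$ vertices.
\end{Theorem}

\begin{pf}
Take $P,R,\ell$ from Lemma \ref{cheap}, and $\varepsilon$ from Theorem \ref{exist} for the pair $P,R$. The congruence makes $\binom{n-D}2$ a multiple of $h$. Put
\[
a=h\lfloor\lambda n^2\rfloor,\qquad b=\frac1h\left(\binom{n-D}2-a\,g_2(P)\right),
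\]
where the constant $\lambda>0$ is so small that $b\geq n^2/4h$ and $a\leq\varepsilon b$ for large $n$. Theorem \ref{exist} gives a 2-neighbourly $n$-vertex triangulation $M$ of $P^{\#a}\#(S^{d-1}\times S^1)^{\#b}$, which is an oriented sum of copies of $P$ and standard spheres. By Theorem \ref{crit}, $M$ is tight over all fields.

Write $a=u\ell+v$ with $1\leq v\leq\ell$. Then $P^{\#a}\cong P^{\#v}\#R^{\#u}$. Apply Theorem \ref{exist} again, with $v$ copies of $P$, $u$ copies of $R$, and the same $b$. This triangulates the same PL manifold, and now
\[
g=\binom{n-D}2-u\bigl(\ell\,g_2(P)-g_2(R)\bigr)\leq\binom{n-D}2-u .
\]
Since $u$ is at least a fixed positive multiple of $n^2$, this triangulation has at most $(1-\kappa)n$ vertices for a fixed $\kappa>0$.
\end{pf}

K\"uhnel and Lutz \cite{KL} conjectured that a tight triangulation of a closed manifold minimizes every face number among the triangulations of that manifold. Bagchi, Datta and Spreer \cite{BDS} proved this for $d\leq3$. By Theorem \ref{main} it is false for $d=4$, even for the numbers of vertices and edges, and by a constant factor. The tight manifolds in that theorem have $\beta_1\neq0$, so they are not 3-neighbourly. They have homology in a degree between 2 and $d-2$, so they are not 1-stacked. Thus the criteria of \cite{B} and \cite{E} do not apply to them.

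We have not estimated how large $n$ must be, and we do not settle the even dimensions $d\geq10$ other than 16. Theorems \ref{crit} and \ref{exist} hold in those dimensions too. What is missing is a summand $P$ as in Lemma \ref{cheap}. We expect the following.

\medskip
\noindent{\bf Conjecture:} The conclusion of Theorem \ref{main} holds for every $d\geq4$.

\vskip 1em
\noindent{\bf Examples:} The series of tight closed manifolds due to K\"uhnel \cite{K86}, to Datta and Singh \cite{DS}, and to Burton, Datta, Singh and Spreer \cite{BDSS} are 1-stacked, and have finitely many members in each dimension. The results above add the following.

\begin{enumerate}
\item[(a)] Corollary \ref{heawood} gives infinitely many tight closed manifolds in each dimension $d\geq3$. Their existence was left open in \cite{BDSS}. In particular, $(S^2\times S^1)^{\#b}$ has a tight triangulation whenever $20b=(n-4)(n-5)$ with $n$ large. It was asked in \cite{BDS} whether this happens for any $b\geq1$.
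\item[(b)] For odd $d\geq5$, both $\Delta_d$ and $\partial\Delta_d$ are simply connected and tight over all fields. By Wall's theorem, $\partial\Delta_d$ is one of the two linear $S^{d-2}$-bundles over $S^2$. It attains the bound of Brehm and K\"uhnel \cite{BK1}, by which a simply connected combinatorial $d$-manifold with $d\geq5$ and $\pi_2\neq0$ has at least $2d+2$ vertices. For $d=5$, examples with 12 vertices were known \cite{KL}.
\item[(c)] Let $P$ be any orientable $\FF$-tight closed combinatorial $d$-manifold. By Theorems \ref{crit} and \ref{exist}, $P^{\#a}\#(S^{d-1}\times S^1)^{\#b}$ has an $\FF$-tight triangulation for each multiple $a$ of $h$ and infinitely many $b$. The four-dimensional examples of Theorem \ref{main} triangulate $(\mathbb{CP}^2\#\overline{\mathbb{CP}^2})^{\#a}\#(S^3\times S^1)^{\#b}$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{B} B. Bagchi, A tightness criterion for homology manifolds with or without boundary, arXiv:1406.4299 (we use the numbering of the June 2014 version).
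\bibitem{BD} B. Bagchi and B. Datta, On $k$-stellated and $k$-stacked spheres, Discrete Math. 313 (2013), 2318--2329.
\bibitem{BDS} B. Bagchi, B. Datta and J. Spreer, A characterization of tightly triangulated 3-manifolds, European J. Combin. 61 (2017); arXiv:1601.00065.
\bibitem{BKLO} B. Barber, D. K\"uhn, A. Lo and D. Osthus, Edge-decompositions of graphs with high minimum degree, Adv. Math. 288 (2016), 337--385.
\bibitem{BK1} U. Brehm and W. K\"uhnel, Combinatorial manifolds with few vertices, Topology 26 (1987), 465--473.
\bibitem{BK2} U. Brehm and W. K\"uhnel, 15-vertex triangulations of an 8-manifold, Math. Ann. 294 (1992), 167--193.
\bibitem{BDSS} B.A. Burton, B. Datta, N. Singh and J. Spreer, A construction principle for tight and minimal triangulations of manifolds, Exp. Math. 27 (2018); arXiv:1511.04500.
\bibitem{CSS} G. Codenotti, F. Santos and J. Spreer, Average Betti numbers of induced subcomplexes in triangulations of manifolds, Electron. J. Combin. 27 (2020); arXiv:1808.04220.
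\bibitem{DS} B. Datta and N. Singh, An infinite family of tight triangulations of manifolds, J. Combin. Theory (A) 120 (2013), 2148--2163.
\bibitem{DP} M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.
\bibitem{E} F. Effenberger, Stacked polytopes and tight triangulations of manifolds, J. Combin. Theory (A) 118 (2011), 1843--1862.
\bibitem{G} A.A. Gaifullin, 634 vertex-transitive and more than $10^{103}$ non-vertex-transitive 27-vertex triangulations of manifolds like the octonionic projective plane, Izv. Math. 88 (2024); arXiv:2207.08507.
\bibitem{GKLMO} S. Glock, D. K\"uhn, A. Lo, R. Montgomery and D. Osthus, On the decomposition threshold of a given graph, J. Combin. Theory (B) 139 (2019), 47--127; arXiv:1603.04724.
\bibitem{GS} R.E. Gompf and A.I. Stipsicz, 4-manifolds and Kirby calculus, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.
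\bibitem{K86} W. K\"uhnel, Higher dimensional analogues of Cs\'asz\'ar's torus, Results Math. 9 (1986), 95--106.
\bibitem{K} W. K\"uhnel, Tight polyhedral submanifolds and tight triangulations, Lecture Notes in Mathematics 1612, Springer, 1995.
\bibitem{KB} W. K\"uhnel and T.F. Banchoff, The 9-vertex complex projective plane, Math. Intelligencer 5 (1983), no. 3, 11--22.
\bibitem{KL} W. K\"uhnel and F.H. Lutz, A census of tight triangulations, Period. Math. Hungar. 39 (1999), 161--183.
\bibitem{M} S. Murai, Tight combinatorial manifolds and graded Betti numbers, Collect. Math. 66 (2015), 367--386.
\bibitem{NS} I. Novik and E. Swartz, Socles of Buchsbaum modules, complexes and posets, Adv. Math. 222 (2009), 2059--2084.
\bibitem{Wk} D.W. Walkup, The lower bound conjecture for 3- and 4-manifolds, Acta Math. 125 (1970), 75--107.
\bibitem{W} C.T.C. Wall, Classification problems in differential topology IV: Thickenings, Topology 5 (1966), 73--94.
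\end{thebibliography}
\end{document}
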